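\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Ker{{\rm Ker}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}
\def\H{{\rm H}}
\def\Ga{\Gamma}
\def\O{{\cal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\rad{{\mathfrak r}}
\def\ov{\overline}

\title{On the Brauer group of K3 surfaces over $\Q$\\ with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the primes which occur as orders of transcendental Brauer
classes on K3 surfaces over $\Q$ with complex multiplication are exactly
$2$, $3$, $5$ and $7$, and we give an explicit uniform bound for the
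transcendental Brauer group. When the Picard number is $20$ we find the
optimal bound, which is $14$, and all possible orders of elements.
\end{abstract}

\noindent Mathematics Subject Classification: 11G15, 14F22, 14J28

\section*{Introduction}

Let $X$ be a K3 surface over $\Q$, let $\ov X=X\times_\Q\ov\Q$, and let
$\rho$ be the rank of $\Pic(\ov X)$. Denote by $B(X)$ the image of
$\Br(X)\to\Br(\ov X)$. This is the transcendental Brauer group
$\Br(X)/\Br_1(X)$; it is finite by \cite{SZ}. The surface $X$ has complex
multiplication (CM) if the Hodge endomorphisms of its rational
transcendental lattice form a CM field of degree $22-\rho$. This is
always so when $X$ is singular, that is, when $\rho=20$.
The first result of this paper (Theorem \ref{primes} and Corollary
\ref{bound}) is that every K3 surface over $\Q$ with CM satisfies
$$|B(X)|=2^a\ell^{\,b}<39^{22-\rho},\qquad \ell\in\{3,5,7\}.$$
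Nothing is assumed about the CM field, the order acting on the
transcendental lattice, or the N\'eron--Severi lattice.

V\'arilly-Alvarado \cite{VA} proposed that Brauer groups of K3 surfaces
should be uniformly bounded, like torsion subgroups of elliptic curves.
Orr and Skorobogatov \cite{OS} proved this in the CM case, without an
explicit constant. This leaves the problem of finding the bound and the
primes that really occur, as Mazur did for elliptic curves over $\Q$.
The answer was known for special families, among them diagonal quartics
\cite{ISZ,IS,GvS} and certain Kummer surfaces \cite{New,ATN}. In
particular, classes of order $3$, $5$ and $7$ appear in \cite{IS,ATN},
and on the Kummer surfaces of \cite[Thm. 1.1]{ATN} all classes have order
at most $10$. When the maximal order of the CM field acts on the
transcendental lattice, Valloni \cite{Val} gave an algorithm which lists
the possibilities for the Galois invariants of $\Br(\ov X)$ for each CM
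field, and Monnet \cite{Mon} deduced explicit bounds from it. The bounds
of Balestrieri, Johnson and Newton \cite{BJN} for forms of Kummer
surfaces of products of CM curves either involve the N\'eron--Severi
discriminant or assume the generalised Riemann hypothesis.

The second result (Theorems \ref{list} and \ref{exist}) is a sharp form
of the first for singular K3 surfaces over $\Q$. For such a surface
$B(X)$ is one of the groups
\begin{equation}\label{groups}
\Z/m,\ \ m\in\{1,2,3,4,5,6,7,9,10,14\},\qquad
\Z/2\times\Z/m,\ \ m\in\{2,4,6\}.
\end{equation}
All ten cyclic groups occur, and so does $\Z/2\times\Z/2$
(Proposition \ref{klein}). Hence the largest value of $|B(X)|$ is $14$,
and the first list in (\ref{groups}) is the exact list of orders of
transcendental classes. We do not know whether $\Z/2\times\Z/4$ and
$\Z/2\times\Z/6$ occur.

As in \cite{ISZ,New,Val}, we begin by using explicit elements in the
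image of a CM Galois representation to bound its invariants. This is not
enough, because a Galois invariant element of $\Br(\ov X)$ can have order
$163$; see the remark at the end of the paper. The main point is to decide
which invariant classes descend to $X$ at the primes ramified in the CM
field. For $\rho<20$ we use the trace form of the CM field to show that
classes of prime order greater than $7$ do not. For $\rho=20$ a class at
such a prime can descend, with few exceptions, only if some element of the
Galois group acts on $\Pic(\ov X)$ as a symplectic automorphism whose order
kills the class. That order is at most $8$ by a theorem of Nikulin.
Conversely, twisting by symplectic automorphisms makes such classes
descend, and this produces the orders $6$, $9$, $10$ and $14$.

\section{Brauer group and symplectic automorphisms}

We take $\ov\Q\subset\C$. We write $\Ga_k=\Gal(\ov\Q/k)$ and
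$\Ga=\Ga_\Q$, and denote complex conjugation by $c\in\Ga$. The
$p$-primary subgroup of an abelian group $A$ is $A\{p\}$. For a lattice
$\Lambda$ we write $\Lambda^*$ for the dual lattice and
$\Lambda_p=\Lambda\otimes\Z_p$.

Let $X$ be a K3 surface over $\Q$, and let $B=B(X)$. The lattice
$L=\H^2(X(\C),\Z(1))$ is even and unimodular. Let $N=\Pic(\ov X)\subset L$,
let $T=N^\perp$, and put $V_p=T\otimes\Q_p$. By comparison with \'etale
cohomology $\Ga$ acts by isometries on each $L_p$. The orthogonal
projection identifies $L/N$ with $T^*$, and $L/(N\oplus T)$ is the graph
of an isomorphism of $\Ga$-modules $N^*/N\simeq T^*/T$. The Kummer
sequence gives
$$\Br(\ov X)=T^*\otimes\Q/\Z,\qquad \Br(\ov X)\{p\}=V_p/T_p^*.$$
We refer to \cite{Huy} for these and other standard facts on K3 surfaces.
The next statement is a version of the descent criterion studied in
\cite{CTS,GvS}.

\begin{prop}\label{lift}
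The group $B$ is the image of $(L\otimes\Q/\Z)^\Ga\to T^*\otimes\Q/\Z$.
\end{prop}
{\em Proof} Since $\Br(X)$ is a torsion group, the map
$\H^2(X,\Q/\Z(1))\to\Br(X)$ is surjective. So it suffices to show that
$\H^2(X,\Q/\Z(1))$ surjects onto $\H^2(\ov X,\Q/\Z(1))^\Ga$.
This follows from the Hochschild--Serre spectral sequence, because
$\H^1(\ov X,\Q/\Z(1))=0$ and
$\H^3(\Q,\Q/\Z(1))=\H^3(\R,\Q/\Z(1))=0$. QED

\medskip

An automorphism of $\ov X$ is symplectic if it acts trivially on $T$.
Let $\sigma$ be a symplectic automorphism of finite order $m>1$.
We use the following results of Nikulin \cite{Ni1}; see also
\cite[Thm. 5.7]{Mor} for (N2) and \cite{GaS} for (N3).

\begin{itemize}
\item[(N1)] We have $m\leq 8$. For $m=2,3,4,5,8$ the trace of $\sigma$
on $L$ is $6,4,2,2,0$, respectively.
\item[(N2)] If $m=2$, then $L$ is the orthogonal sum of a lattice fixed
by $\sigma$ and two copies of $E_8(-1)$ interchanged by $\sigma$. In
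particular, $l\cdot\sigma l$ is even for all $l\in L$.
\item[(N3)] For $m=3,5,7$ the lattice $L^\sigma$ has rank $10,6,4$ and
discriminant group $(\Z/3)^6$, $(\Z/5)^4$, $(\Z/7)^3$, respectively.
\end{itemize}

\begin{lem}\label{key}
Suppose that $g\in\Ga$ acts trivially on $T^*/T$. Then $g$ acts on $N$ as
a symplectic automorphism $\sigma$ of order $m\leq 8$. If $x\in V_p$
represents an element of $B\{p\}$, then
\begin{equation}\label{avg}
(g-1)x=\frac1m\sum_{i=0}^{m-1}\sigma^i l\quad\mbox{for some }l\in L_p,
\end{equation}
and so $m(g-1)x\in T_p$. In particular, if $(g-1)T_p^*=p^aT_p$, then
$p^am$ kills $B\{p\}$.
\end{lem}
{\em Proof} The action of $g$ on $N$ has finite order, fixes an ample
class, and is trivial on $N^*/N$. Together with the identity of $T$ it
defines a Hodge isometry of $L$, which comes from an automorphism $\sigma$
by the Torelli theorem. We have $m\leq8$ by (N1).

By Proposition \ref{lift} there is $y\in N\otimes\Q_p$ such that $x+y$ is
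$\Ga$-invariant modulo $L_p$. Thus $l=(g-1)x+(\sigma-1)y$ belongs to $L_p$.
Averaging over the powers of $\sigma$ gives (\ref{avg}). The other
statements follow because $L_p\cap V_p=T_p$. QED

\medskip

If $g$ acts trivially on $N$, the lemma applies with $m=1$.

\section{On the Galois action on transcendental cycles}

From now on $X$ has CM by a field $E$ of degree $2n=22-\rho$. We embed
$E$ in $\ov\Q$ by its action on the holomorphic $2$-form. Let $E^+$ be
the maximal totally real subfield of $E$, and let $\mu$ be the group of
roots of unity in $E$. The adjoint of $a\in E$ for the intersection form
is $\ov a$. Put $\O_p=\O_E\otimes\Z_p$, let $\rad_p$ be the Jacobson
radical of $\O_p$, and let
$$U_p=\{u\in\O_p^*: u\ov u=1\},\qquad U=\prod_pU_p.$$
We embed $\mu$ in $U$ diagonally, and regard $U_p$ as the subgroup of $U$
whose other components are $1$. Call $y$ imaginary if $\ov y=-y$. For an
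imaginary $y\in\rad_p$ put
$$\gamma(y)=\frac{1+y}{1-y}\in U_p,\qquad\mbox{so that}\qquad
\gamma(y)-1=\frac{2y}{1-y}.$$
If $y$ preserves $T_p$, then $1-y$ is an automorphism of $T_p$ and of
$T_p^*$.

The elements of $E$ are absolute Hodge classes \cite{An}. Hence $\Ga$ acts
on $E$ compatibly with its actions on \'etale and de Rham cohomology.
As $X$ has a non-zero $2$-form over $\Q$, the embedding $E\subset\ov\Q$
is equivariant. Therefore $E$ is Galois over $\Q$, and
\begin{equation}\label{semi}
g(ax)=g(a)\,g(x)\qquad(g\in\Ga,\ a\in E,\ x\in V_p).
\end{equation}
In particular, $\Ga_E$ acts on the $V_p$ through a character
$\chi=(\chi_p):\Ga_E\to U$. Let $H=\chi(\Ga_E)$.

The main theorem of complex multiplication for K3 surfaces
(\cite[Cor. 3.9.2]{Riz}, see also \cite{Val}) gives the following, with a
suitable normalisation of the Artin map. If $g\in\Ga_E$ corresponds to a
finite id\`ele $s$ of $E$, then
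\begin{equation}\label{CM}
\chi(g)=\varepsilon(s)\,\ov s/s,\qquad\mbox{where}\quad
\varepsilon(s)\in E^*,\quad \varepsilon(s)\ov{\varepsilon(s)}=1.
\end{equation}

\begin{lem}\label{image}
{\rm (a)} We have $U=H\mu$.

{\rm (b)} For any $h\in H$ the order of $B\{p\}$ divides the norm of
$h_p-1$ in $\Z_p$.
\end{lem}
{\em Proof} By Hilbert's Theorem 90 every element of $U$ has the form
$\ov s/s$ for a finite id\`ele $s$. Then (\ref{CM}) shows that
$\varepsilon(s)$ is a unit. All its conjugates have absolute value $1$,
so it is a root of unity. This proves (a). For (b) note that $B\{p\}$ lies
in the kernel of $h_p-1$ on $V_p/T^*_p$, and that the determinant of
$h_p-1$ is its norm. QED

\medskip

Let $\pi_p:U\to(\O_p/\rad_p)^*$ be the reduction of the $p$-component, and
let $C_p$ be its image. For odd $p$ the group $C_p$ is a product of cyclic
groups, one for each place $v$ of $E^+$ above $p$. If $q$ is the norm of
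$v$, the corresponding factor has order $q-1$, $q+1$ or $2$, according as
$v$ is split, inert or ramified in $E$.

\begin{prop}\label{oneodd}
{\rm (a)} If $p$ divides $|B|$, then $\pi_p(H)=1$.

{\rm (b)} At most one odd prime divides $|B|$. If $\ell$ is such a prime,
then $E^+$ has only one place above $\ell$, the map $\mu\to C_\ell$ is
surjective, and $\Ker(\pi_\ell)=H\cdot\mu\{\ell\}$.
\end{prop}
{\em Proof} (a) Let $R\subset\O_p$ be the $\Z_p$-algebra generated by the
$h_p$ for $h\in H$. The ideal of $R$ generated by the $h_p-1$ kills a
non-zero element of the $R$-module $V_p/T_p^*$, so it is a proper ideal.
As $\O_p$ is finite over $R$, the $h_p-1$ also generate a proper ideal of
$\O_p$. By (\ref{semi}) this ideal is stable under $\Gal(E/\Q)$, which
permutes the maximal ideals of $\O_p$ transitively. Hence it lies in
$\rad_p$.

(b) By (a) and Lemma \ref{image} the cyclic group $\mu$ surjects onto the
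product of the $C_p$ over the odd primes $p$ dividing $|B|$. Each place
of $E^+$ above these primes contributes a factor of even order, so there
is at most one such place. The last claim follows because the kernel of
$\mu\to C_\ell$ is $\mu\{\ell\}$. QED

\section{The primes dividing $|\Br(X)/\Br_1(X)|$}

The case $\rho=20$ needs a lemma on binary lattices. In this case we
write $d$ for the determinant of $T$.

\begin{lem}\label{delta}
Let $\rho=20$. There is an imaginary $\delta\in E$ such that
$\delta^2=-d$, $\delta T^*=T$, and $(d+\delta)/2$ preserves $T$. If $d$ is
even, then $4\mid d$. For $p\mid d$ define $u_p\in U_p$ by
$$u_p=\gamma(\delta)\ \mbox{ if $p$ is odd},\qquad
u_2=\gamma(\delta/2)\ \mbox{ if }8\mid d,\qquad
u_2=-1\ \mbox{ if }d\equiv4\bmod8.$$
Then $(u_p-1)T_p^*=T_p$.
\end{lem}
{\em Proof} If $T$ has Gram matrix
$\left(\begin{smallmatrix}2a&b\\ b&2e\end{smallmatrix}\right)$, so that
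$d=4ae-b^2$, take
$\delta=\left(\begin{smallmatrix}-b&-2e\\ 2a&b\end{smallmatrix}\right)$.
This endomorphism is skew-adjoint. Thus it commutes with the rotations
of $T\otimes\R$, and so it lies in $E$. The stated properties of $\delta$
are immediate. In each of the three cases $u_p-1$ is the product of
$\delta$ and an automorphism of $T_p$. QED

\begin{cor}\label{eight}
Let $\rho=20$, and let $S$ be a set of primes dividing $d$. If
$\prod_{p\in S}u_p\in H$, then there is a positive integer $m\leq8$ which
kills $B\{p\}$ for all $p\in S$.
\end{cor}
{\em Proof} Apply Lemma \ref{key} to an element $g\in\Ga_E$ with
$\chi(g)=\prod_{p\in S}u_p$. QED

\begin{theo}\label{primes}
Let $X$ be a K3 surface over $\Q$ with complex multiplication. Then
$|B(X)|=2^a\ell^{\,b}$ for some $a,b\geq0$ and $\ell\in\{3,5,7\}$.
\end{theo}
{\em Proof} By Proposition \ref{oneodd} it remains to exclude the primes
$\ell\geq11$. Suppose that such a prime divides $|B|$, and let $v$ be the
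unique place of $E^+$ above $\ell$.

We first show that $v$ is ramified in $E$. Let $q$ be its norm, and let
$w$ be the prime-to-$\ell$ part of $|\mu|$. Since $[E:\Q]\leq20$ we have
$w\leq66$. If $v$ is unramified in $E$, then $q-1$ or $q+1$ divides $w$.
This forces $q=\ell$, so $\ell$ is totally ramified in $E^+$. The real
subfield of $\Q(\mu_w)$ lies in $E^+$ and is unramified at $\ell$, hence
it equals $\Q$. Then $w\leq6<\ell-1$, a contradiction.

If $n=1$, it follows that $\ell\mid d$. Since $\mu\{\ell\}=1$ we have
$u_\ell\in\Ker(\pi_\ell)=H$, and Corollary \ref{eight} gives
$B\{\ell\}=0$. So we can assume that $n\geq2$.

Now $E_\ell=E\otimes\Q_\ell$ is a field. It is Galois over $\Q_\ell$ with
group $\Gal(E/\Q)$, whose order $2n\leq20$ is prime to $\ell$. The group
$H_\ell=\chi_\ell(\Ga_E)$ lies in the pro-$\ell$ group
$U^1=U_\ell\cap(1+\rad_\ell)$, and the image of $\Ga$ in $\GL(V_\ell)$ is
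an extension of $\Gal(E/\Q)$ by $H_\ell$. By the Schur--Zassenhaus theorem
this image is $H_\ell\rtimes\Delta$ with $\Delta\simeq\Gal(E/\Q)$. By
(\ref{semi}) and Galois descent, $V_\ell^\Delta$ has dimension $1$ over
$\Q_\ell$.

Let $x\in V_\ell$ represent a non-zero element of $B\{\ell\}$. Averaging
over $\Delta$ we can assume that $x\in V_\ell^\Delta$. Write
$x=\lambda t$, where $\lambda\in\Q_\ell$ and $t$ generates
$T_\ell^\Delta$. The lattice $T_\ell^\Delta$ is an orthogonal summand of
$T_\ell$, and $x\notin T_\ell^*$, so $x\cdot t\notin\Z_\ell$. Hence
$\lambda\notin\Z_\ell$, and $x\cdot x=\lambda(x\cdot t)$ has valuation at
most $-2$. The linear form $a\mapsto ax\cdot x$ on $E_\ell$ is Galois
invariant, so
\begin{equation}\label{trace}
ax\cdot x=\frac{x\cdot x}{2n}\,\Tr(a)\qquad(a\in E_\ell),
\end{equation}
where $\Tr$ is the trace from $E_\ell$ to $\Q_\ell$.

Let $H'\subset H_\ell$ be the image of the kernel of $\Ga_E\to\GL(N)$.
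We have $\rho\leq18<2(\ell-1)$, so by Minkowski's bound the order of a
finite subgroup of $\GL(N)$ is not divisible by $\ell^2$. Thus
$[H_\ell:H']\leq\ell$. Write $|\mu\{\ell\}|=\ell^e$. Then $e\leq1$, and
$e=1$ implies $n\geq5$. Proposition \ref{oneodd} gives
$[U^1:H_\ell]\leq\ell^e$.

Take $h\in H_\ell$ and $h'\in H'$, and put $a=h-h^{-1}$ and
$a'=h'-h'^{-1}$. These elements are imaginary. We have $ax\in T_\ell^*$
because the class of $x$ is invariant, and $a'x\in T_\ell$ by Lemma
\ref{key}. Hence $ax\cdot a'x=-aa'x\cdot x$ lies in $\Z_\ell$, and
(\ref{trace}) gives
\begin{equation}\label{orth}
\Tr(aa')\in\ell^2\Z_\ell.
\end{equation}

Let $\O^-$ be the $\Z_\ell$-module of imaginary elements of $\O_\ell$.
It has rank $n$, and it lies in $\rad_\ell$ because $v$ is ramified in
$E$. The extension $E_\ell/\Q_\ell$ is tame, so its inverse different is
$\ell^{-1}\rad_\ell$. Therefore $\ell^{-1}\Tr(aa')$ is a unimodular form
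on $\O^-$. The map $h\mapsto h-h^{-1}$ is a bijection $U^1\to\O^-$, with
inverse $a\mapsto a/2+\sqrt{1+a^2/4}$, and both maps preserve congruences
modulo $\ell\O_\ell$. So the images of $H_\ell$ and $H'$ in $\O^-/\ell$
have at least $\ell^{n-e}$ and $\ell^{n-e-1}$ elements, respectively.
By (\ref{orth}) they span orthogonal subspaces. Hence
$(n-e)+(n-e-1)\leq n$, that is, $n\leq2e+1$. This is false both for $e=0$
and for $e=1$. QED

\begin{cor}\label{bound}
Let $X$ be a K3 surface over $\Q$ with complex multiplication. Then
$|B(X)|<39^{22-\rho}$, and the cokernel of $\Br(\Q)\to\Br(X)$ has order
less than $39^{22-\rho}\cdot3^{\rho^3}$.
\end{cor}
{\em Proof} Normalise the valuations $\nu$ of $E$ above $p$ by $\nu(p)=1$.
Scaling by powers of $p$ at each place of $E^+$ above $p$, we find an
imaginary $y\in\rad_p$ such that
$$\frac1{p-1}<\nu(2y)\leq\frac p{p-1}\qquad\mbox{for all }\nu.$$
By Lemma \ref{image} there is $\zeta\in\mu$ with
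$h=\zeta\gamma(y)\in H$. If $\zeta\ne1$, then $\nu(\zeta-1)\leq1/(p-1)$.
So in all cases $\nu(h_p-1)\leq p/(p-1)$, and
$|B\{p\}|\leq p^{2np/(p-1)}$. The first bound follows from Theorem
\ref{primes}, since $4\cdot7^{7/6}<39$.

The group $\Br_1(X)$ modulo the image of $\Br(\Q)$ embeds in
$\H^1(G,N)$, where $G$ is the image of $\Ga$ in $\GL(N)$. This cohomology
group is a quotient of $(N/|G|)^G$, and $G$ embeds in $\GL(N/3)$. This
gives the second bound. QED

\section{The upper bound for singular K3 surfaces}

In the rest of the paper $\rho=20$. Then $E=\Q(\sqrt{-d})$, and $\mu$ has
order $2$, $4$ or $6$. The element $c$ preserves $T$ and acts on it as a
reflection, by (\ref{semi}). Hence $B\{\ell\}$ is cyclic for odd $\ell$.

\begin{lem}\label{deep}
If $|B\{p\}|>4$, then $H$ contains every $u\in U_p$ such that
$u\equiv1\bmod p\rad_p$.
\end{lem}
{\em Proof} We have $\zeta u\in H$ for some $\zeta\in\mu$. If $\zeta\neq1$,
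then $\zeta-1$ divides $p$ in $\O_p$, so $\zeta u-1$ is the product of
$\zeta-1$ and a unit of $\O_p$. The norm of $\zeta-1$ is at most $4$,
which contradicts Lemma \ref{image} (b). QED

\begin{prop}\label{odd}
Suppose that an odd prime $\ell$ divides $|B|$. Then $B$ is isomorphic
to $\Z/\ell$, $\Z/2\ell$, $\Z/9$ or $\Z/2\times\Z/6$.
\end{prop}
{\em Proof} First suppose that $\mu\{\ell\}=1$, so that
$H=\Ker(\pi_\ell)$. If $\ell\nmid d$, then $H$ contains
$\gamma(\ell\delta)$, and $\gamma(\ell\delta)-1$ is $\ell$ times an
automorphism of $T_\ell^*$. If $\ell\mid d$, then $u_\ell\in H$ and
Corollary \ref{eight} applies. In both cases $\ell$ kills $B\{\ell\}$,
so $B\{\ell\}\simeq\Z/\ell$.

Otherwise $\ell=3$ and $E=\Q(\sqrt{-3})$, so $3\mid d$. Suppose that
$|B\{3\}|>3$. Then $\gamma(3\delta)\in H$ by Lemma \ref{deep}. Since
$(\gamma(3\delta)-1)T_3^*=3T_3$, Lemma \ref{key} shows that $3m$ kills
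$B\{3\}$ for some $m\leq8$. Thus $B\{3\}\simeq\Z/9$. We claim that then
$B\{2\}=0$. Let $\omega\in U_3$ have order $3$, and choose $\zeta\in\mu$
with $\zeta\omega\in H$. If $B\{2\}\neq0$, then $\pi_2(\zeta)=1$ by
Proposition \ref{oneodd}, so $\zeta=\pm1$ and $\omega^2\in H$. Then
$|B\{3\}|\leq3$ by Lemma \ref{image} (b), a contradiction.

It remains to study $B\{2\}$ when $B\{\ell\}\simeq\Z/\ell$. The group $H$
has odd index in $\Ker(\pi_\ell)$, so it contains $-1\in U_2$. Hence
$B\{2\}\subset(\Z/2)^2$. Suppose that equality holds and $\ell\neq3$.
Then $c$ acts trivially on $T^*/2$, so $T$ is the orthogonal sum of the
two eigenlattices of $c$, and $d$ is even. Moreover,
$H=\Ker(\pi_\ell)\supset U_2$. If $\ell\mid d$, then Corollary
\ref{eight} with $S=\{2,\ell\}$ gives $2\ell\leq8$, which is absurd. If
$\ell\nmid d$, then $|\mu|\geq|C_\ell|\geq4$. In this case $U_2$ contains
a root of unity $\zeta$ of order $4$ or $6$. The norm of $\zeta-1$ is $2$
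or $1$, which contradicts Lemma \ref{image} (b). QED

\begin{prop}\label{two}
The group $B$ has no element of order $8$.
\end{prop}
{\em Proof} Suppose that $x\in V_2$ represents such an element. By Lemma
\ref{deep} we have $\gamma(y)\in H$ for every imaginary $y\in\rad_2$.

If $8\nmid d$, then one of $\delta$ and $\delta/2$ is an automorphism
$\theta$ of $T_2^*$. Then $\gamma(2\theta)-1$ is $4$ times an automorphism
of $T_2^*$, so $4$ kills $B\{2\}$. Hence $8\mid d$, and
$u_2=\gamma(\delta/2)\in H$.

Apply Lemma \ref{key} to a preimage of $u_2$ in $\Ga_E$. We must have
$m=8$. The vector $z=(u_2-1)x$ has order $8$ modulo $T_2$, and
$z=\frac18\sum\sigma^il$ with $l\in L_2$. It follows that $z\in T_2^*$,
and that
$$z\cdot z=z\cdot l=\frac18\Big(l\cdot l+l\cdot\sigma^4l
+2\sum_{i=1}^3l\cdot\sigma^il\Big)\in\frac14\Z_2$$
by (N2). Thus $8z$ is a primitive vector of $T_2$ whose square lies in
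$16\Z_2$ and whose products with $T_2$ lie in $8\Z_2$. As $T_2$ is even,
we obtain $32\mid d$.

Therefore $\delta/4\in\rad_2$, and there is $g\in\Ga_E$ with
$\chi(g)=\gamma(\delta/4)$. We have $\chi(g^2)=\gamma(b\delta/2)$, where
$b=(1-d/16)^{-1}\in\Z_2^*$. So $g^2$ acts trivially on $T^*/T$, and
$(g^2-1)T_2^*=T_2$. By Lemma \ref{key}, $g^2$ acts on $N$ as a symplectic
automorphism $\tau$ of order $8$. By (N1) the eigenvalue $\sqrt{-1}$ of
$\tau$ has multiplicity $(22-2+6-2)/8=3$. Hence the kernel of
$\tau^2+1=g^4+1$ on $N\otimes\Q$ has dimension $6$. This is impossible,
since $g$ makes this kernel a vector space over $\Q(\mu_8)$. QED

\begin{theo}\label{list}
Let $X$ be a singular K3 surface over $\Q$. Then $B(X)$ is one of the
groups {\rm (\ref{groups})}. In particular, $|B(X)|\leq14$.
\end{theo}
{\em Proof} By Theorem \ref{primes} and Proposition \ref{odd} we can assume
that $B$ is a $2$-group. By Proposition \ref{two} it lies in
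$T^*/4\simeq(\Z/4)^2$. It is a proper subgroup, because $c$ has
determinant $-1$. QED

\section{Singular K3 surfaces with a prescribed Brauer group}

Twisting $X$ by a continuous cocycle $\varphi$ of $\Ga$ with values in a
finite $\Ga$-stable group of automorphisms of $\ov X$ gives a form of $X$
over $\Q$. On its cohomology $g\in\Ga$ acts as $\varphi(g)g$. We extend
$\chi$ to $\Ga$ by $\chi(gc)=\chi(g)$ for $g\in\Ga_E$. Then
$\chi:\Ga\to U$ is a cocycle for the action of $\Gal(E/\Q)$ on $U$ by
inversion.

\begin{lem}\label{norm}
Let $M$ be a $\Ga$-stable group of automorphisms of $\ov X$ which acts
faithfully on $T$, so that $M\subset\mu$. Let $\pi:U\to M$ be a
continuous homomorphism which is the identity on $M$. Then $X$ has a
twist by a cocycle with values in $M$ for which $H\subset\Ker(\pi)$.
\end{lem}
{\em Proof} Take $\varphi(g)=\pi(\chi(g))^{-1}$. QED

\begin{lem}\label{good}
Suppose that $p\nmid d$, and that the $h_p-1$, for $h\in H$, generate
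the ideal $p^a\O_p$. Then $B\{p\}\simeq\Z/p^a$.
\end{lem}
{\em Proof} We have $L_p=N_p\oplus T_p$, so $B\{p\}=(V_p/T_p)^\Ga$ by
Proposition \ref{lift}. By Lemma \ref{delta}, $T_p$ is an $\O_p$-module,
so the invariants of $\Ga_E$ are $p^{-a}T_p/T_p$. Finally, $T_p$ has a
basis permuted by $c$. This is clear for odd $p$; for $p=2$ the only other
possibility is that $T_2$ is the sum of two eigenlattices, which would
make $d$ even. QED

\medskip

The following construction is a partial converse to Lemma \ref{key}.

\begin{prop}\label{dihedral}
Let $\ell$ be an odd prime which divides $d$ exactly once, and let $k$ be
an odd positive integer. Let $\sigma$ and $\iota$ be automorphisms of $X$
over $\Q$ such that $\sigma$ is symplectic of order $\ell$, $\iota^2=1$
and $\iota\sigma\iota=\sigma^{-1}$. Assume that

{\rm (i)} the image of $\Ga$ in $\GL(N)$ has order prime to $\ell$;

{\rm (ii)} $h_\ell\equiv1\bmod\delta^k$ for all $h\in H$;

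{\rm (iii)} $\iota c$ acts on $T_\ell^*/T_\ell$ as $-1$;

{\rm (iv)} if $\ell=3$, then there are three disjoint $(-2)$-curves, each
preserved by $\sigma$.

\noindent Then $X$ has a form $X'$ with the same group $H$ such that
$B(X')$ contains an element of order $\ell^{(k+1)/2}$.
\end{prop}
{\em Proof} The ring $\O_\ell=\Z_\ell[\delta]$ is a discrete valuation
ring with uniformiser $\delta$, and $T_\ell$ is a free $\O_\ell$-module of
rank $1$.

We first show that $T_\ell^*\cdot L^\sigma\subset\Z_\ell$. Let $W$ be the
quotient of $L^\sigma/\ell$ by the radical of the intersection form. By
(N3) it has dimension $4,2,1$ for $\ell=3,5,7$. The kernel of
$T/\ell\to W$ lies in the radical of $T/\ell$, which is the line
$\ell T_\ell^*/\ell T_\ell$. So it suffices to show that this map is not
injective. For $\ell=7$ this is clear. For $\ell=5$ it holds because
$T/5$ is degenerate and $W$ is not. For $\ell=3$ the curves in (iv) span a
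non-degenerate $3$-dimensional subspace of $W$ orthogonal to the image
of $T$.

Define $\psi:\Ga\to\Z/\ell$ by
$\chi_\ell(g)\equiv1+\psi(g)\delta^k\bmod\delta^{k+1}$. Put
$\varphi(g)=\sigma^{\psi(g)}$ for $g\in\Ga_E$, and
$\varphi(g)=\sigma^{\psi(g)}\iota$ otherwise. Then $\varphi$ is a
homomorphism, and hence a cocycle. Let $X'$ be the twist of $X$ by
$\varphi$. The action of $\Ga_E$ on the $V_p$ is unchanged, and complex
conjugation now acts as $c'=\iota c$.

Since $c'$ anticommutes with $\delta$ and $k$ is odd, (iii) shows that
$c'$ acts trivially on $\delta^{-k-1}T_\ell/\delta^{-k}T_\ell$. By
averaging we find a generator $x$ of the $\O_\ell$-module
$\delta^{-k-1}T_\ell$ with $c'x=x$. Its class $\alpha\in V_\ell/T_\ell^*$
has order $\ell^{(k+1)/2}$, and by (ii) it is invariant under the twisted
action of $\Ga$.

The vector $z=\delta^kx\in T_\ell^*$ lies in the dual of $L_\ell^\sigma$.
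As $L$ is unimodular, $z$ is the orthogonal projection to
$L^\sigma\otimes\Q_\ell$ of some $l\in L_\ell$. Thus $l=z+(\sigma-1)y$
with $y\in N\otimes\Q_\ell$. Let $\Ga'$ be the kernel of the original
action of $\Ga_E$ on $N$. If $g\in\Ga'$ and $\psi(g)=j$, where
$0\leq j<\ell$, then
$$(\varphi(g)g-1)(x+y)\equiv jz+(\sigma^j-1)y
=\sum_{i=0}^{j-1}\sigma^il\equiv0\pmod{L_\ell}.$$
So $\alpha$ has a lift to $L\otimes\Q/\Z$ which is invariant under the
twisted action of $\Ga'$. The sum of its conjugates is a $\Ga$-invariant
lift of $[\Ga:\Ga']\alpha$. This index is prime to $\ell$ by (i), so
$\alpha\in B(X')$ by Proposition \ref{lift}. QED

\medskip

We apply these results to three classical surfaces. The first two are the
elliptic K3 surfaces
\begin{align*}
X_3:&\quad y^2=x^3+t^4(t-1)^4,\\
X_7:&\quad y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2.
\end{align*}
At $t=0,1,\infty$ they have fibres of type ${\rm IV}^*$ and ${\rm I}_7$,
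respectively. The surface $X_\ell$ has a section of order $\ell$ over $\Q$
with $x=0$, whose multiples meet all the simple components of these
fibres. Hence $\rho=20$, $d=\ell^3/\ell^2=\ell$, and $\Ga$ acts trivially
on $N$; compare \cite{Sch}. So $\Ga$ acts trivially on $T^*/T$, and
$H\subset\Ker(\pi_\ell)$. Let $\sigma$ be the translation by the torsion
section, and let $\iota$ be the inversion on the fibres. Then the
hypotheses of Proposition \ref{dihedral} hold with $k=1$. For (iv) we take
the central components of the fibres of type ${\rm IV}^*$.

The group $\mu_6$ acts on $\ov X_3$ by $(x,y)\mapsto(\zeta^2x,\zeta^3y)$,
and it acts faithfully on $T$. Its subgroup $\mu_3$ acts trivially on $N$
and commutes with $\sigma$ and $\iota$. Thus the twists of $X_3$ by
cocycles with values in $\mu_3$ also have trivial action on $N$, and
satisfy the hypotheses of Proposition \ref{dihedral} with $k=1$.

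The third surface $X_{15}$ is the K3 surface birational to
$$x_0+\dots+x_4=x_0^{-1}+\dots+x_4^{-1}=0$$
in ${\mathbb P}^4_\Q$. It has $\rho=20$ and $d=15$, see \cite{PTV,DvG}.
The alternating group $A_5$ acts on it over $\Q$. This action is
symplectic because $A_5$ is perfect. It commutes with the involution
$j:(x_i)\mapsto(x_i^{-1})$. Since no symplectic automorphism has order
$10$, the involution $j$ acts on $T$ as $-1$.

\begin{theo}\label{exist}
For each $m\in\{1,2,3,4,5,6,7,9,10,14\}$ there is a singular K3 surface
$X$ over $\Q$ with $B(X)\simeq\Z/m$.
\end{theo}
{\em Proof} The Fermat quartic has $B=0$ by \cite[Cor. 3.3]{ISZ}. In the
other cases we repeatedly use two facts: $[U:H]\leq|\mu|$, and
$B\{p\}=0$ whenever $\pi_p(H)\neq1$.

The cases $m=2$ and $m=14$.

For $X_7$ we have $H=\Ker(\pi_7)$. The prime $2$ splits in $E$, and
$H\supset U_2\simeq\Z_2^*$, so $B\{2\}\simeq\Z/2$ by Lemma \ref{good}.
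Since $u_7\in H$ and $\Ga$ acts trivially on $N$, Lemma \ref{key} gives
$B\{7\}=0$. Thus $B(X_7)\simeq\Z/2$. The form $X'$ of Proposition
\ref{dihedral} has the same $H$, hence the same $2$-primary part, and it
has a class of order $7$. By Theorem \ref{list}, $B(X')\simeq\Z/14$.

The case $m=4$.

Apply Lemma \ref{norm} to $X_7$ with $M=\langle\iota\rangle$, taking for
$\pi$ the map $U\to U_2\simeq\Z_2^*\to(\Z/4)^*$. Then $H=\Ker(\pi)$, and
$B\simeq\Z/4$ by Lemma \ref{good}.

The cases $m=5$ and $m=7$.

For $X_3$ the map $\mu\to C_m$ is an isomorphism. Lemma \ref{norm} gives a
form with $H=\Ker(\pi_m)$. Here $C_p\neq1$ for every $p$, including
$p=2$, so $B\simeq\Z/m$ by Lemma \ref{good}.

The case $m=6$.

Apply Lemma \ref{norm} to $X_3$ with $M=\mu_3\simeq C_2$ and
$\pi=\pi_2$. Then $H=\Ker(\pi_2)\cap\Ker(\pi_3)$. The form of this surface
given by Proposition \ref{dihedral} has a class of order $3$, and has
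$B\{2\}\simeq\Z/2$ by Lemma \ref{good}. By Theorem \ref{list},
$B\simeq\Z/6$.

The cases $m=3$ and $m=9$.

Apply Lemma \ref{norm} to $X_3$ with $M=\mu_3$, taking for $\pi$ the
reduction $U\to(\O_3/3)^*=\mu_3\times\{\pm1\}$ followed by the first
projection. Then $H$ consists of all $h$ with $h_3\equiv1\bmod3$. If
$1+3a$ has norm $1$, then the trace of $a$ is divisible by $3$, so
$\delta\mid a$. Thus $h_3\equiv1\bmod\delta^3$ for all $h\in H$.

The element $c$ acts trivially on $\delta^{-1}T_3/T_3$, so it fixes a
generator $x$ of the $\O_3$-module $\delta^{-3}T_3$. Then $x$ is
$\Ga$-invariant modulo $T_3$, and by Proposition \ref{lift} it gives an
element of order $3$ in $B$. On the other hand, $\gamma(3\delta)\in H$
and $\Ga$ acts trivially on $N$, so $3$ kills $B\{3\}$ by Lemma
\ref{key}. Hence this surface has $B\simeq\Z/3$. Proposition
\ref{dihedral} with $k=3$ gives a form with a class of order $9$, and for
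this form $B\simeq\Z/9$ by Theorem \ref{list}.

The case $m=10$.

Apply Lemma \ref{norm} to $X_{15}$ with $M=\langle j\rangle$ and
$\pi=\pi_5$, so that $H=\Ker(\pi_5)$. A further twist by
$\Ga\to\Gal(E/\Q)\simeq M$ preserves $H$ and changes the sign of $c$ on
$T$. So we can assume that $c$ acts on $T_5^*/T_5$ as $-1$. The action of
$A_5$ is still defined over $\Q$. Take for $\sigma$ and $\iota$ generators
of a dihedral subgroup of $A_5$ of order $10$. Then (ii) and (iii) of
Proposition \ref{dihedral} hold with $k=1$.

By (N1) the elements of $A_5$ of order $1,2,3,5$ have traces $20,4,2,0$
on $N$. So $N\otimes\Q$ is the sum of two copies of each of the absolutely
irreducible representations of dimension $1$, $4$ and $5$. The image of
$\Ga$ lies in the centraliser $\GL_2(\Q)^3$ of $A_5$, which has no
element of order $5$. This proves (i). We obtain a form with a class of
order $5$. As $2$ splits in $\Q(\sqrt{-15})$, Lemma \ref{good} gives
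$B\{2\}\simeq\Z/2$. By Theorem \ref{list}, $B\simeq\Z/10$. QED

\begin{prop}\label{klein}
There is a singular K3 surface $X$ over $\Q$ with
$B(X)\simeq\Z/2\times\Z/2$.
\end{prop}
{\em Proof} We first construct a complex surface with a suitable group of
automorphisms. Let $R=D_5\oplus A_1\oplus A_7\oplus A_3\oplus A_1$ be the
negative definite root lattice, with the standard identification
$$R^*/R=\Z/4\times\Z/2\times\Z/8\times\Z/4\times\Z/2.$$
Let $p,q\in R^*$ be shortest vectors in the classes $(1,1,2,1,0)$ and
$(3,0,1,2,0)$. Then $p^2=-4$, $q^2=-25/8$ and $p\cdot q\in\Z$. Adjoin a
vector $\eta\perp R$ with $\eta^2=-7/8$. The lattice
$\Lambda=R+\Z p+\Z(q+\eta)$ is even, of rank $18$ and determinant
$(512/16)(7/8)=28$.

All roots of $\Lambda$ lie in $R$. Indeed, the vectors in the classes of
$p$, $2p$, $3p$ have square at most $-4$. Any other root outside $R$ would
be $\pm(q'+\eta)$, where $q'\in R^*$ has square $-9/8$ and an odd
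$A_7$-class. The $A_7$-component of $q'$ would then have square $-7/8$,
and the rest would have square $-1/4$, which is impossible in $R^*$.

Let $N$ be the orthogonal sum of $\Lambda$ and a hyperbolic plane. The
class $(0,1,0,2,0)$ pairs integrally with $\Lambda$. It defines an element
$\kappa\in N^*/N$ of order $2$ and square $-3/2$ modulo $2$, which
generates an orthogonal summand. By \cite[Thm. 1.12.2]{Ni2} the lattice
$N$ embeds primitively in the K3 lattice, so it is the Picard lattice of a
complex K3 surface. There are two even positive definite binary lattices
of determinant $28$, and only the diagonal one has a discriminant class of
order $2$ with non-integral square. Thus $T$ has an orthogonal basis with
$e_1^2=2$ and $e_2^2=14$. Comparing squares we see that $\kappa$
corresponds to $e_2/2$.

The hyperbolic plane gives an elliptic fibration with a section, whose
reducible fibres correspond to the summands of $R$. The vector $p$ gives a
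section of order $4$. Let $\sigma$ be the translation by this section, and
let $\iota$ be the inversion. They generate a dihedral group of order $8$.
Let $F_0,\dots,F_3$ be the components of the fibre corresponding to $A_3$,
in cyclic order, and let $G_0,G_1$ be those corresponding to the first
$A_1$, with $F_0$ and $G_0$ meeting the zero section. Then $\sigma$
permutes the components of each of these fibres cyclically. The class
$v=F_1+F_3-G_1$ satisfies
$$\sigma v=-v,\qquad\iota v=v,\qquad(v+e_2)/2\in L,$$
the last relation because $v/2$ represents $\kappa$.

A singular K3 surface whose transcendental lattice is primitive of class
number one has a model over $\Q$ with trivial Galois action on $N$
\cite[Thm. 1]{Sch}. Take such a model of our surface. Every automorphism
acts on $T$ as $\pm1$, so it commutes with $\Ga$ on cohomology, and is
therefore defined over $\Q$. As $\Ga$ acts trivially on $T^*/T$, we have
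$H=\Ker(\pi_7)$, $ce_2=e_2$ and $ce_1=-e_1$.

The field $E=\Q(\sqrt{-7})$ has class number one, so each $g\in\Ga_E$
corresponds to an id\`ele $s$ which is everywhere a unit. Since
$\pi_7(\ov s/s)=1$, we have $\varepsilon(s)=1$ in (\ref{CM}). Writing
$\O_2=\Z_2\times\Z_2$ we obtain $\chi_2(g)=(a,a^{-1})$, where $a$ is
congruent modulo $8$ to the norm of $s$, that is, to the value of the
cyclotomic character at $g$.

Let $K=\Q(\sqrt{-1},\sqrt[4]7)$. Choose an isomorphism
$\Gal(K/\Q)\simeq\langle\sigma,\iota\rangle$ which sends
$\Gal(K/\Q(\sqrt{-1}))$ to $\langle\sigma\rangle$ and $\Gal(K/E)$ to
$\langle\sigma^2,\iota\rangle$. Let $X$ be the resulting twist. The action
of $\Ga$ on $T_2$ is multiplied by the quadratic character of
$\Q(\sqrt{-1})$. So on $X$ the group $\Ga_E$ fixes $v$, and acts on $T_2$
by elements $(a,a^{-1})$ with $a\equiv1\bmod4$. These are congruent to $1$
modulo $4\Z_2[\delta/2]$, because $\Z_2[\delta/2]$ consists of the pairs
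whose entries agree modulo $2$. Complex conjugation fixes $e_1$, and
changes the signs of $e_2$ and $v$. Hence $e_1/4$ and $(e_2+v)/4$ are
$\Ga$-invariant modulo $L_2$, and $B(X)\supset(\Z/2)^2$ by Proposition
\ref{lift}.

Since $\sqrt2\notin K$, there is $g\in\Ga_K$ with $a\equiv5\bmod8$. It acts
trivially on $N$, and $g-1$ is $4$ times an automorphism of $T_2$. By Lemma
\ref{key} each element of $B\{2\}$ is represented in
$\frac14T_2=\frac12T_2^*$. Thus $B\{2\}\simeq(\Z/2)^2$. Finally, $C_3$
has order $4>|\mu|$, so $B\{3\}=0$ by Proposition \ref{oneodd}. We
conclude by Theorem \ref{list}. QED

\medskip

\noindent{\bf Remark.} Theorem \ref{primes} is false for
$\Br(\ov X)^\Ga$ in place of $B(X)$. By \cite[Thm. 1]{Sch} the singular K3
surface with $d=163$ has a model over $\Q$ with trivial action on $N$, and
then $H=\Ker(\pi_{163})$. Twist it by the homomorphism
$\Ga\to\Gal(E/\Q)\simeq\langle\iota\rangle$, where $\iota$ is the inversion
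of an elliptic fibration with a section. For this form $\Ga$ acts
trivially on $\delta^{-2}T/\delta^{-1}T$, which is a subgroup of
$\Br(\ov X)$ of order $163$.

\end{document}
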